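\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Da}{\partial_t^\alpha}

\title[Sharp Harnack inequality for time-fractional diffusion]{On the sharp Harnack inequality for time-fractional diffusion equations with measurable coefficients}
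\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a two-sided Harnack estimate for globally nonnegative local weak solutions of time-fractional diffusion equations. It holds for every time order $\alpha\in(0,1)$, every spatial order $\beta\in(0,2]$ and every dimension $d$, and the coefficients are only measurable in time and space.

The classical Harnack inequality has exactly two obstructions: a Riesz potential of the initial data and, if $\beta<2$, a fractional time integral of the spatial tail. Both also bound the solution from below, so neither can be improved. For $\beta=2$ it follows that the classical inequality holds in all dimensions when the initial data vanish locally. For $\beta<2$ it fails for local solutions in all dimensions, even with zero initial data.

We also obtain the weak Harnack inequality with the optimal exponent, and bounds of Aronson type, in the whole range of parameters.
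\end{abstract}

\maketitle

\section{Introduction}

We determine the sharp form of the Harnack inequality for nonnegative local weak solutions of
\begin{equation}\label{equation}
\Da(u-u_0)+L_tu=0,\qquad 0<\alpha<1,
\end{equation}
in all dimensions $d\ge1$. Here $L_t$ is an elliptic operator in divergence form of order $\beta\in(0,2]$, modelled on $(-\Delta)^{\beta/2}$, whose coefficients are measurable in time and space. The classical inequality
\begin{equation}\label{classical}
\sup_{Q_-}u\le C\inf_{Q_+}u
\end{equation}
between an earlier cylinder $Q_-$ and a later cylinder $Q_+$ has to be corrected by two explicit terms. One is a local Riesz potential $\cP$ of $u_0$. The other, present only for $\beta<2$, is a fractional time integral $\cT$ of the spatial tail of $u$. We show that in $Q_-$
\[
\cP\lesssim u\lesssim \cP+\inf_{Q_+}u\quad\text{if }\beta=2,
\qquad\qquad
u\sim \cP+\cT\quad\text{if }\beta<2 .
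\]

Our starting point is the work of Dier, Kemppainen, Siljander and Zacher~\cite{DKSZ}. They treat $L_t=(-\Delta)^{\beta/2}$ and solutions on all of $\Rn$ given by convolution with the fundamental solution. For these they disprove~\eqref{classical} when $d\ge\beta$, prove a substitute involving potentials of $u_0$, and prove~\eqref{classical} when $d<\beta$. For local solutions with measurable coefficients, Ryszewska and Zacher~\cite{RZ} recently proved~\eqref{classical} for $d=1$ and $\beta=2$. They also allow more general memory kernels, which we do not consider. We know of no full Harnack inequality for local solutions of~\eqref{equation} for any other pair $(d,\beta)$. Weak Harnack inequalities are due to Zacher~\cite{Z13} for $\beta=2$, and to Jia, Peng and Yang~\cite{JPY} for some $\beta<2$. In the case $\alpha=1$, $\beta<2$, Kassmann and Weidner~\cite{KW} proved~\eqref{classical} for local solutions. We will see that their theorem has no analogue for $\alpha<1$, not even when $d<\beta$.

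The proof is guided by the random walk behind~\eqref{equation}, see~\cite{MS}. If $L_t$ does not depend on $t$, the solution is an average of the semigroup of $L$ over a random operational time. This leads to kernel estimates such as those in~\cite{CKKW}. For time-dependent coefficients there is no such semigroup. However, once the path of the random clock is fixed, what remains is an ordinary parabolic equation whose coefficients are measurable in the operational time. The bounds of Aronson~\cite{Ar} and of Liao and Weidner~\cite{LW} apply to it uniformly in the path, and can therefore be averaged. Representations by time-ordered products along such paths appear in the work of Kolokoltsov~\cite{Ko}. We carry out the averaging without probability, using the Yosida approximation of $\Da$ that is familiar from~\cite{Z09,Z13}. We then pass from kernel bounds to local solutions by balayage, in the spirit of~\cite{BBK}.

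\section{Preliminaries and main results}

\subsection{Notations and definitions}

Throughout, $\alpha\in(0,1)$, $\beta\in(0,2]$, $d\ge1$, $\Lambda\ge1$ and $0<T<\infty$. We write $*$ for convolution in time on the half-line, $\star$ for convolution in space, and $\circledast$ for convolution in both variables. We set
\[
g(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad \nu(t)=-g'(t),\qquad \Da v=\partial_t(g*v).
\]
The ball $B_r$ is centred at the origin, and $\chi_E$ is the characteristic function of $E$. Suprema and infima are essential ones, and pointwise inequalities hold almost everywhere. The constants in $\lesssim$, $\gtrsim$ and $\sim$ depend only on $d,\alpha,\beta,\Lambda$, and on the parameters $\delta$ and $q$ where these occur. In particular, they do not depend on $T$.

For $\beta=2$ the operator $L_t$ is given by the form
\[
\cE_t(v,w)=\int A(t,x)\nabla v\cdot\nabla w\,dx,\qquad |A|\le\Lambda,\quad A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2,
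\]
where $A$ is a real measurable matrix. For $\beta<2$ it is given by
\[
\cE_t(v,w)=\frac12\iint (v(x)-v(y))(w(x)-w(y))K(t,x,y)\,dx\,dy,
\]
where $K$ is measurable, symmetric in $(x,y)$, and $\Lambda^{-1}\le |x-y|^{d+\beta}K(t,x,y)\le\Lambda$.

For open $\Omega\subset\Rn$, let $X(\Omega)$ consist of the measurable functions $u$ on $(0,T)\times\Rn$ such that $\zeta u\in L^2((0,T);H^{\beta/2}(\Rn))$ for all $\zeta\in C_c^\infty(\Omega)$. If $\beta<2$, we also require that $(1+|x|)^{-d-\beta}u$ be integrable. If $\beta=2$, the values outside $\Omega$ play no role. For $u\in X(\Omega)$ and $f\in L^1((0,T);L^1_{loc}(\Omega))$ we say that $\Da u+L_tu=f$ in $[0,T)\times\Omega$ if
\begin{equation}\label{weak}
\int_0^T\Big(-\int (g*u)\,\partial_t\varphi\,dx+\cE_t(u,\varphi)\Big)dt=\int_0^T\!\!\int f\varphi\,dx\,dt
\end{equation}
for all $\varphi\in C_c^\infty([0,T)\times\Omega)$. Inequalities are defined in the same way, using $\varphi\ge0$. A \emph{weak solution} of~\eqref{equation} corresponds to $f=gu_0$.

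If $U$ is a ball or $\Rn$, let $V_U$ be the space of functions in $H^{\beta/2}(\Rn)$ that vanish outside $U$. The following is a special case of~\cite[Theorem 3.1]{Z09}.

\begin{lemma}\label{existence}
Let $b\in L^\infty(U)$, $u_0\in L^2(U)$, $f_0\in L^2((0,T)\times U)$ and $f=gu_0+f_0$. There is a unique $w\in L^2((0,T);V_U)$ with $\Da w+L_tw+bw=f$ in $[0,T)\times U$, and it depends continuously on $(u_0,f_0)$.
\end{lemma}

For $b=0$ we write $w=G_Uf$ and call $G_U$ the \emph{Green operator}.

\subsection{The fundamental solution}

Let $p(\sigma,\cdot)$ be the convolution kernel of $e^{-\sigma(-\Delta)^{\beta/2}}$. It is positive, continuous and radially decreasing, and
\begin{equation}\label{p_bound}
p(\sigma,x)=\sigma^{-d/\beta}p(1,\sigma^{-1/\beta}x)\lesssim\min\{\sigma^{-d/\beta},\sigma|x|^{-d-\beta}\}.
\end{equation}
For $\beta<2$ the reverse bound holds too. Let $\eta_\sigma$ be the probability density on $(0,\infty)$ with Laplace transform $e^{-\sigma z^\alpha}$. Then
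\begin{equation}\label{wright}
\eta_\sigma(t)=\alpha\sigma t^{-1-\alpha}M_\alpha(\sigma t^{-\alpha}),\qquad (g*\eta_\sigma)(t)=t^{-\alpha}M_\alpha(\sigma t^{-\alpha}),
\end{equation}
where the Wright function $M_\alpha$ is continuous and strictly positive on $[0,\infty)$ and satisfies $M_\alpha(z)\lesssim e^{-z}$. The fundamental solution of~\eqref{equation} for $L_t=(-\Delta)^{\beta/2}$ is
\begin{equation}\label{Z}
Z(t,x)=\int_0^\infty p(\sigma,x)\,t^{-\alpha}M_\alpha(\sigma t^{-\alpha})\,d\sigma .
\end{equation}
For these classical facts see~\cite{MMP,MS}.

Let $L_t^U$ be the operator in $L^2(U)$ associated with the form $\cE_t$ on $V_U$. A \emph{chain in $U$ of length $\sigma$} is a product
\[
\Pi=e^{-\sigma_0L^U_{t_0}}\cdots e^{-\sigma_kL^U_{t_k}},\qquad \sigma_i>0,\quad\sigma_0+\dots+\sigma_k=\sigma,
\]
with arbitrary $k$ and arbitrary times $t_i$. It is the solution operator over $[0,\sigma]$ of a parabolic equation $\partial_sv+L^U_{t(s)}v=0$, where $t(s)$ is a step function. The known heat kernel bounds for measurable time-dependent coefficients therefore apply to it. They are due to Aronson~\cite{Ar} for $\beta=2$ and to Liao and Weidner~\cite[Theorem 1.3 and Proposition 4.1]{LW} for $\beta<2$.

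\begin{lemma}\label{aronson}
There is $N_0=N_0(d,\beta,\Lambda)\ge1$ such that every chain in $\Rn$ of length $\sigma$ has an integral kernel satisfying
\[
N_0^{-1}p(\sigma/N_0,x-y)\le\Pi(x,y)\le N_0\,p(N_0\sigma,x-y).
\]
\end{lemma}

\subsection{Main results}

Fix $r>0$ and $\delta\in(0,1)$, and put $\varrho=r^{\beta/\alpha}$. Let $Q_\pm=I_\pm\times B_r$, where $I_\pm\subset(0,T)$ are nonempty open intervals such that
\begin{equation}\label{time_cond}
t_1\ge\delta\varrho\quad\text{and}\quad\delta\varrho\le t_2-t_1\le\varrho/\delta\qquad\text{for all }t_1\in I_-,\ t_2\in I_+ .
\end{equation}
The first correction term is the potential
\begin{equation}\label{P}
\cP(t,x)=\int_{B_{3r/2}}\Phi_r(x-y)\,t^{-\alpha}u_0(y)\,dy,\qquad
\Phi_r(x)=\begin{cases}|x|^{\beta-d},&d>\beta,\\ \log(e+r/|x|),&d=\beta,\\ r^{\beta-d},&d<\beta.\end{cases}
\end{equation}
We measure the concentration of $u_0\ge0$ by the scale-invariant ratio
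\[
\cH(u_0)=\frac{\sup_{x\in B_r}\int_{B_{3r/2}}\Phi_r(x-y)u_0(y)\,dy}{r^{\beta-d}\int_{B_{3r/2}}u_0(y)\,dy},
\]
with $\cH(u_0)=1$ if $u_0=0$ in $B_{3r/2}$. Always $\cH(u_0)\gtrsim1$. For $\beta<2$ the second correction term is
\begin{equation}\label{T}
\cT(t)=\frac1\varrho\int_0^t\omega\Big(\frac{t-s}{\varrho}\Big)m(s)\,ds,\qquad
m(s)=\int_{\Rn}\frac{r^\beta u(s,y)}{(r+|y|)^{d+\beta}}\,dy,
\end{equation}
where $\omega(t)=\min\{t^{\alpha-1},t^{-1-\alpha}\}$. For $\beta=2$ we set $m=\cT=0$.

We first show that each of the two terms can destroy~\eqref{classical}, whatever the coefficients are.

\begin{theorem}\label{counter}
Let $L_t$ be any operator as above.
\begin{itemize}
\item[(i)] Let $0\le u_0\in L^2(\Rn)$ be nonzero and vanish outside $B_{3r/2}$. There is a nonnegative weak solution of~\eqref{equation} in $[0,T)\times B_{2r}$ with $u\sim\cP$ in $(\delta\varrho,T)\times B_r$ and
\[
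\sup_{Q_-}u\gtrsim\cH(u_0)\inf_{Q_+}u>0 .
\]
In particular, \eqref{classical} fails if $d\ge\beta$.
\item[(ii)] Let $\beta<2$ and $d\ge1$. There are nonnegative weak solutions $u_n$ of~\eqref{equation} in $[0,T)\times B_{2r}$ with $u_0=0$, such that $u_n\sim1$ in $Q_+$ and $\sup_{Q_-}u_n\to\infty$.
\end{itemize}
\end{theorem}

Part (i) extends the counter-example of~\cite[Theorem 2.2]{DKSZ} to rough coefficients. Part (ii) has a different cause. It shows that the Harnack inequality of~\cite[Theorem 2.7]{DKSZ} for $d=1<\beta<2$ does not extend to local solutions.

Our main theorem says that there is no further obstruction.

\begin{theorem}\label{main}
Let $0\le u_0\in L^1(B_{2r})$, and let $u$ be a weak solution of~\eqref{equation} in $[0,T)\times B_{2r}$ that is nonnegative in $(0,T)\times\Rn$.
\begin{itemize}
\item[(i)] If $\beta=2$, then $u\gtrsim\cP$ in $(\delta\varrho,T)\times B_r$, and
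\[
u(t,x)\lesssim\cP(t,x)+\inf_{Q_+}u\qquad\text{for }(t,x)\in Q_- .
\]
\item[(ii)] If $\beta<2$, then
\[
u(t,x)\sim\cP(t,x)+\cT(t)\qquad\text{for }(t,x)\in(\delta\varrho,T)\times B_r .
\]
\end{itemize}
The constants depend only on $d,\alpha,\beta,\Lambda$ and $\delta$.
\end{theorem}

\begin{corollary}\label{cor}
Let $u$ be as in Theorem~\ref{main}.
\begin{itemize}
\item[(i)] If $\beta=2$, then
\[
\sup_{Q_-}u\lesssim\cH(u_0)\inf_{Q_+}u .
\]
Moreover, $u(t_1,x)\lesssim u(t_2,x)$ for $t_1\in I_-$, $t_2\in I_+$ and $x\in B_r$, with a constant independent of $u_0$.
\item[(ii)] If $\beta<2$, then $\sup_{B_r}u(t,\cdot)\lesssim\cH(u_0)\inf_{B_r}u(t,\cdot)$ for $t\in(\delta\varrho,T)$.
\end{itemize}
\end{corollary}

\begin{remark}
(i) By Theorem~\ref{counter}(i), the factor $\cH(u_0)$ is optimal for each individual datum considered there. It is bounded by a structural constant if $d<\beta$, or if $u_0$ is constant on $B_{3r/2}$. Thus for $\beta=2$ and locally vanishing initial data, \eqref{classical} holds in every dimension. Bounds on $\cH$ play a role similar to that of the relative Kato condition of Bogdan and Sztonyk~\cite{BS} for anisotropic stable operators.

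(ii) Inequality~\eqref{classical} holds for all nonnegative local solutions with $u_0\ge0$ if and only if $d=1$ and $\beta=2$. This is precisely the case treated in~\cite{RZ}.

(iii) For $\beta=2$ and $\cP\not\equiv0$, Theorem~\ref{main} gives
\[
u(t_1,x_1)\lesssim\Big[1+\frac{\cP(t_1,x_1)}{\cP(t_2,x_2)}\Big]u(t_2,x_2),\qquad (t_1,x_1)\in Q_-,\ (t_2,x_2)\in Q_+ .
\]
This has the form of~\cite[Theorem 2.4]{DKSZ}. The constant there blows up as $t_2/t_1\to1$, and hence as $t_1/\varrho\to\infty$. Ours is uniform in $t_1/\varrho$, and $u_0$ enters only through its values in $B_{3r/2}$.
\end{remark}

The equation need not hold from the initial time on. To formulate this, we shift time so that it holds for $t>0$, and we allow an arbitrary nonnegative past. Put
\[
D^*\varphi(s)=\int_s^\infty(\varphi(s)-\varphi(t))\nu(t-s)\,dt=-\int_s^\infty g(t-s)\partial_t\varphi(t)\,dt .
\]
This is the adjoint of the Marchaud derivative. The latter equals $\Da(u-u_0)$ when $u(s,\cdot)=u_0$ for all $s<0$.

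\begin{theorem}\label{past}
Let $u\ge0$ on $(-\infty,T)\times\Rn$. Assume that its restriction to positive times lies in $X(B_{2r})$, that $(1+|s|)^{-1-\alpha}u(s,y)$ is integrable on $(-\infty,0)\times B_{2r}$, and that
\[
\int_{-\infty}^T\int u\,D^*\varphi\,dx\,ds+\int_0^T\cE_t(u,\varphi)\,dt=0\qquad\text{for all }\varphi\in C_c^\infty((0,T)\times B_{2r}).
\]
Then the conclusions of Theorem~\ref{main} hold, with $t^{-\alpha}u_0(y)$ in~\eqref{P} replaced by
\[
\cM(t,y)=\int_{-\infty}^{\delta\varrho/2}\frac{u(s,y)}{(t-s)^{1+\alpha}}\,ds .
\]
\end{theorem}

The weak Harnack inequality needs no correction term.

\begin{theorem}\label{weak_harnack}
Let $0\le u\in X(B_{2r})$ satisfy $\Da u+L_tu\ge0$ in $[0,T)\times B_{2r}$. Then
\[
\Big(\frac1{\varrho r^d}\iint_{Q_-}u^q\,dx\,dt\Big)^{1/q}\lesssim\inf_{Q_+}u\qquad\text{for }1\le q<q_*:=\frac{\beta+\alpha d}{\beta+\alpha d-\alpha\beta}.
\]
For $q=q_*$ the estimate fails for every operator $L_t$.
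\end{theorem}

The hypothesis covers all nonnegative supersolutions of~\eqref{equation} with $u_0\ge0$. For $\beta=2$ the estimate and the critical exponent are due to Zacher~\cite{Z13}. The result of~\cite{JPY} concerns $q=1$, $d\in\{2,3\}$ and $d/2<\beta<2$, for a class of time-independent kernels. The other values of $d$ and $\beta$ are listed as open in~\cite[Section 2.3]{DKSZ}.

Finally, we have bounds of Aronson type in the whole space.

\begin{theorem}\label{global}
Let $0\le u_0\in L^2(\Rn)$, and let $u\in L^2((0,T);H^{\beta/2}(\Rn))$ be the weak solution of~\eqref{equation} in $[0,T)\times\Rn$. There is $C=C(d,\alpha,\beta,\Lambda)$ such that
\[
C^{-1}Z(t/C,\cdot)\star u_0\le u(t,\cdot)\le C\,Z(Ct,\cdot)\star u_0 .
\]
\end{theorem}

For $\beta<2$ this says that $u\sim Z\star u_0$. Hence the Harnack inequalities of~\cite{DKSZ} for $\beta<2$ carry over to these solutions.

The class of operators and all our statements are invariant under the scaling $u(t,x)\mapsto u(\varrho t,rx)$. From now on we take $r=\varrho=1$ and write $B'=B_{3/2}$ and $\Phi=\Phi_1$. Then $\cT=\omega*m$.

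\section{Bounds for the Green operator}

Our first tool is an energy inequality. We use the bounded nonlinearity
\[
\Theta(a)=\frac{a_+}{1+a_+},\qquad\Psi(a)=\int_0^a\Theta(s)\,ds,
\]
so that the right-hand side only has to be integrable.

\begin{lemma}\label{energy}
Let $U$ be a ball with $\overline U\subset\Omega$. Let $v\in X(\Omega)$ and $F\in L^1((0,T)\times U)$ satisfy $\Da v+L_tv\le F$ in $[0,T)\times U$. If $\zeta\in C_c^\infty(\Omega)$ and $\zeta v_+=0$ outside $U$, then
\begin{equation}\label{cacc}
g(T)\iint\zeta^2\Psi(v)\,dx\,dt+\int_0^T\cE_t(v,\zeta^2\Theta(v))\,dt\le\iint F\zeta^2\Theta(v)\,dx\,dt .
\end{equation}
If $v\le0$ outside $U$, then
\begin{equation}\label{comparison}
g(T)\iint\Psi(v)\,dx\,dt\le\iint F\,\Theta(v)\,dx\,dt ,
\end{equation}
and hence $v\le0$ provided that $F\le0$ on $\{v>0\}$. Inequality~\eqref{comparison} also holds for $U=\Rn$ and $v\in L^2((0,T);H^{\beta/2}(\Rn))$.
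\end{lemma}

\begin{proof}
Splitting $v$ with a cut-off function that equals one near $\overline U$, we see that $\ell(t)=\cE_t(v(t),\cdot)-F(t)$ lies in $L^2((0,T);V_U')+L^1((0,T)\times U)$. Let $\rho_\eps\ge0$ be a mollifier supported in $(0,\eps)$, and put $v_\eps=\rho_\eps*v$. The test function $(s,x)\mapsto\rho_\eps(t-s)\phi(x)$ gives
\[
\int\Da v_\eps(t)\,\phi\,dx+\langle(\rho_\eps*\ell)(t),\phi\rangle\le0,\qquad 0<t<T,
\]
for $0\le\phi\in C_c^\infty(U)$. By approximation this holds for all bounded $0\le\phi\in V_U$. We choose $\phi=\zeta^2\Theta(v_\eps(t))$ and integrate in $t$.

If $y$ is smooth and vanishes for $t\le0$, then $\Da y(t)=\int_0^\infty(y(t)-y(t-\tau))\nu(\tau)\,d\tau$. Since $\Psi$ is convex and $\Psi(0)=0$, it follows that $\Theta(y)\Da y\ge\Da\Psi(y)$. Therefore
\[
\int_0^T\Theta(y)\Da y\,dt\ge(g*\Psi(y))(T)\ge g(T)\int_0^T\Psi(y)\,dt .
\]
Along a sequence $\eps\to0$, we have $\zeta^2\Theta(v_\eps)\to\zeta^2\Theta(v)$ weakly in $L^2((0,T);V_U)$ and boundedly almost everywhere. Each of the two parts of $\rho_\eps*\ell$ converges in norm. This proves~\eqref{cacc}.

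For~\eqref{comparison}, take $\zeta=1$ on $U$ and note that $\cE_t(v,\Theta(v))\ge0$. If $U=\Rn$, the same proof applies with $\zeta\equiv1$.
\end{proof}

The next result transfers bounds for chains to the time-fractional equation. Inequalities between operators are understood on nonnegative functions.

\begin{proposition}\label{transfer}
Let $U$ be a ball or $\Rn$. Let $P_\pm(\sigma)$, $\sigma>0$, be uniformly bounded integral operators on $L^2(U)$ with nonnegative jointly measurable kernels. Assume that $P_-(\sigma)\le\Pi\le P_+(\sigma)$ for every chain $\Pi$ in $U$ of length $\sigma$. Let $0\le f\in L^2((0,T)\times U)$ and $\lambda\ge0$, and let $w\in L^2((0,T);V_U)$ solve $\Da w+L_tw+\lambda w=f$. Then
\begin{equation}\label{sandwich}
\int_0^\infty e^{-\lambda\sigma}P_-(\sigma)(\eta_\sigma*f)\,d\sigma\le w\le\int_0^\infty e^{-\lambda\sigma}P_+(\sigma)(\eta_\sigma*f)\,d\sigma .
\end{equation}
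For $\lambda=0$ this also holds when $f=gu_0$ with $0\le u_0\in L^2(U)$.
\end{proposition}

\begin{proof}
We equip $L^2((0,T)\times U)$ with the norm $\|v\|=\|e^{-t}v\|_{L^2}$. In this norm, convolution in time with a nonnegative kernel is bounded by the value of its Laplace transform at $1$.

\smallskip\noindent\textbf{The approximation.}
The maps $v\mapsto\eta_\sigma*v$ form a strongly continuous contraction semigroup. Denote its generator by $-D$. The Yosida approximation of $D$ is
\[
D_nv=n(v-h_n*v),\qquad h_n=n\int_0^\infty e^{-n\sigma}\eta_\sigma\,d\sigma .
\]
Here $h_n(t)=n^{1/\alpha}h_1(n^{1/\alpha}t)$ is a probability density with Laplace transform $n/(n+z^\alpha)$. Consequently
\begin{equation}\label{yosida}
D_nv=\partial_t(g*h_n*v),\qquad (D_nv,v)\ge\tfrac12\|v\|^2,\qquad\|e^{-\sigma D_n}\|\le e^{-\sigma/2}.
\end{equation}
By Yosida's theorem, $e^{-\sigma D_n}f\to\eta_\sigma*f$ for every $\sigma>0$.

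Let $R_t=(n+\lambda+L_t^U)^{-1}$. By the Lax--Milgram lemma, $(Rv)(t)=R_tv(t)$ defines a map into $L^2((0,T);V_U)$, and $\|Rv\|\le\|v\|/n$. The equation $D_nw_n+L_tw_n+\lambda w_n=f$ is equivalent to $w_n=R(f+nh_n*w_n)$. Since $\|R(nh_n*v)\|\le\frac n{n+1}\|v\|$, it is solved by a Neumann series. The term of index $k\ge0$ of this series, evaluated at time $t_0$, is
\begin{equation}\label{term}
n^k\int_{t_0>t_1>\dots>t_k>0}\ \prod_{i=1}^kh_n(t_{i-1}-t_i)\ R_{t_0}\cdots R_{t_k}f(t_k)\,dt_1\cdots dt_k .
\end{equation}

\smallskip\noindent\textbf{The estimate.}
Write each resolvent as the Laplace transform of its semigroup. The product of the semigroups is a chain, so
\begin{align*}
R_{t_0}\cdots R_{t_k}&=\int_{(0,\infty)^{k+1}}e^{-(n+\lambda)(\sigma_0+\dots+\sigma_k)}\,e^{-\sigma_0L^U_{t_0}}\cdots e^{-\sigma_kL^U_{t_k}}\,d\sigma_0\cdots d\sigma_k\\
&\le\int_0^\infty e^{-(n+\lambda)\sigma}\frac{\sigma^k}{k!}P_+(\sigma)\,d\sigma .
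\end{align*}
The last expression does not depend on $t_0,\dots,t_k$. We insert it in~\eqref{term} and sum over $k$ to obtain
\begin{align*}
w_n&\le\int_0^\infty e^{-\lambda\sigma}P_+(\sigma)\sum_{k=0}^\infty e^{-n\sigma}\frac{(n\sigma)^k}{k!}\,h_n^{*k}*f\,d\sigma\\
&=\int_0^\infty e^{-\lambda\sigma}P_+(\sigma)e^{-\sigma D_n}f\,d\sigma .
\end{align*}
The reverse inequality holds with $P_-$ in place of $P_+$.

\smallskip\noindent\textbf{The limit.}
By~\eqref{yosida} and dominated convergence, these two bounds converge in $L^2$ to those in~\eqref{sandwich}. Testing the equation for $w_n$ with $e^{-2t}w_n$ shows that $(w_n)$ is bounded in $L^2((0,T);V_U)$. Since $g*h_n\to g$ in $L^1(0,T)$, every weak limit point solves the equation for $w$, and so equals $w$. Inequalities are preserved under weak limits, which proves~\eqref{sandwich}.

Now let $\lambda=0$ and $f=gu_0$, and assume first that $u_0\in L^1\cap L^2$. Put $f_j=\min\{g,j\}u_0$. By~\eqref{comparison} we have $G_Uf_j\le G_Uf$ and
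\[
g(T)\iint\Psi(G_Uf-G_Uf_j)\,dx\,dt\le\|f-f_j\|_{L^1}\to0 .
\]
Thus $G_Uf_j\uparrow G_Uf$, and~\eqref{sandwich} follows by monotone convergence. For general $u_0\in L^2$, apply this to $u_0\chi_{B_j}$ and use the continuity in Lemma~\ref{existence}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Apply Proposition~\ref{transfer} with the bounds of Lemma~\ref{aronson} and $f=gu_0$. By~\eqref{wright} and~\eqref{Z}, for every $c>0$,
\[
\int_0^\infty p(c\sigma,x)(g*\eta_\sigma)(t)\,d\sigma=Z(c^{1/\alpha}t,x).
\]
The claim follows with $C=N_0^{1/\alpha}$.
\end{proof}

For local solutions we need a version of Lemma~\ref{aronson} in a ball. When $\beta<2$ we use the standard device of splitting off a bounded part of the jump kernel. Let
\[
\kappa(x)=(2\Lambda)^{-1}(1+|x|)^{-d-\beta},\qquad\lambda_0=\|\kappa\|_{L^1}.
\]
The kernel $K(t,x,y)-\kappa(x-y)$ defines an operator $\widetilde L_t$ of our class, with constant $2\Lambda$, and
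\begin{equation}\label{split}
L_tv=\widetilde L_tv+\lambda_0v-\kappa\star v .
\end{equation}
For $\beta=2$ the following lemma is classical, and our argument follows Fabes and Stroock~\cite{FS}.

\begin{lemma}\label{ball}
Let $U=B_{7/4}$ or $U=B_2$. For every sufficiently large fixed $N=N(d,\beta,\Lambda)$, each chain in $U$ of length $\sigma$ has a nonnegative kernel satisfying
\begin{align*}
\Pi(x,y)&\lesssim e^{-\sigma/N}p(N\sigma,x-y)&&\text{for }x,y\in U,\ \sigma>0,\\
\Pi(x,y)&\gtrsim p(\sigma/N,x-y)&&\text{for }x,y\in B',\ \sigma\le1 .
\end{align*}
\end{lemma}

\begin{proof}
Since $\sigma^{d/\beta}p(\sigma,x)$ is nondecreasing in $\sigma$, we may enlarge $N$ at the cost of a constant. Note also that a chain can be cut into chains of any prescribed lengths with sum $\sigma$.

\smallskip\noindent\textbf{The upper bound.}
Let $\Pi_\infty$ be the corresponding chain in $\Rn$. The parabolic weak maximum principle gives $0\le\Pi\le\Pi_\infty$, which settles the case $\sigma\le2$. For $\sigma>2$, cut $\Pi$ into pieces of lengths $1$, $\sigma-2$ and $1$. The outer pieces are uniformly bounded from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$. By the Poincar\'e inequality, the middle piece has norm at most $e^{-c(\sigma-2)}$ on $L^2$. Hence $\Pi(x,y)\lesssim e^{-c\sigma}$. This suffices, because here $p(N\sigma,x-y)\gtrsim\sigma^{-d/\beta}$.

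\smallskip\noindent\textbf{The lower bound near the diagonal.}
Let $0\le\phi\in L^2(B')$. Let $v(s)$ and $v_\infty(s)$, $0\le s\le\sigma$, be its evolutions along $\Pi$ and $\Pi_\infty$. By Lemma~\ref{aronson} and~\eqref{p_bound}, $v_\infty(s)\le C\sigma\|\phi\|_{L^1}$ outside $U$. The maximum principle gives $v_\infty-v\le C\sigma\|\phi\|_{L^1}$ in $U$. Thus
\begin{equation}\label{loss}
\Pi(x,y)\ge N_0^{-1}p(\sigma/N_0,x-y)-C\sigma,\qquad x,y\in B'.
\end{equation}
In particular, there is $\sigma_*=\sigma_*(d,\beta,\Lambda)\in(0,1)$ such that
\begin{equation}\label{near}
\Pi(x,y)\gtrsim\sigma^{-d/\beta}\qquad\text{if }x,y\in B'\text{ and }|x-y|^\beta\le\sigma\le\sigma_* .
\end{equation}

\smallskip\noindent\textbf{The lower bound for $\beta=2$.}
Let $\sigma\le1$ and $n=\lceil\sigma_*^{-1}+9|x-y|^2/\sigma\rceil$. Cut $\Pi$ into $n$ pieces of equal length. In the composition of their kernels, restrict the $i$th intermediate variable to the points of $B'$ within distance $\frac13\sqrt{\sigma/n}$ of $x+\frac in(y-x)$. These sets have measure $\gtrsim(\sigma/n)^{d/2}$, and~\eqref{near} applies to each piece. Hence $\Pi(x,y)\ge c^n\sigma^{-d/2}$, which is the required Gaussian bound.

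\smallskip\noindent\textbf{The lower bound for $\beta<2$.}
Cutting into $\lceil\sigma_*^{-1}\rceil$ equal pieces and using~\eqref{near}, we see that all chains of length at most $1$ satisfy
\[
\Pi\chi_{B'}\gtrsim\chi_{B'}\qquad\text{and}\qquad\int_{B'}\Pi\phi\,dx\gtrsim\int_{B'}\phi\,dx .
\]
The same is true for the chains of $\widetilde L$. By~\eqref{split}, $v$ solves $\partial_sv+\widetilde L_{t(s)}v+\lambda_0v=\kappa\star v$ in $U$. The second inequality gives $\kappa\star v(s)\gtrsim\|\phi\|_{L^1}$ in $U$. Duhamel's formula and the first inequality for $\widetilde L$ then give $v(\sigma)\gtrsim\sigma\|\phi\|_{L^1}$ in $B'$. So $\Pi(x,y)\gtrsim\sigma$ on $B'\times B'$, and the last term in~\eqref{loss} can be absorbed.
\end{proof}

Fix an $N$ that works for both $\Lambda$ and $2\Lambda$, and define
\[
Y_-(t,x)=\int_0^1p(\sigma/N,x)\eta_\sigma(t)\,d\sigma,\qquad
Y_+(t,x)=\int_0^\infty e^{-\sigma/N}p(N\sigma,x)\eta_\sigma(t)\,d\sigma .
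\]
Let $U=B_{7/4}$ or $U=B_2$, and let $f\ge0$ be as in Proposition~\ref{transfer}, extended by zero outside $U$. We have shown that $G_Uf\ge0$ and
\begin{equation}\label{green}
Y_-\circledast(f\chi_{B'})\lesssim G_Uf\lesssim Y_+\circledast f\qquad\text{in }(0,T)\times B' .
\end{equation}
For $f\in L^2$ the same holds for the Green operator of $\widetilde L_t+\lambda_0$.

It remains to estimate $Y_\pm$. Put $\omega_a(t)=t^{-1-\alpha}\min\{1,t\}^{\alpha(2+a)}$, so that $\omega_0=\omega$.

\begin{lemma}\label{kernels}
The kernels $Y_\pm$ have the following properties.
\begin{itemize}
\item[(i)] If $q\ge1$ and $a=\frac d\beta(1-\frac1q)<2$, then $\|Y_+(t,\cdot)\|_{L^q}\lesssim\omega_{-a}(t)$. For $x\in B'$ we have $\int_{B'}Y_-(t,x-y)\,dy\gtrsim\omega(t)$.
\item[(ii)] For $t\ge\delta$ and $|x|\le3$ we have $Y_-(t,x)\gtrsim t^{-1-\alpha}$. For $|x|^\beta\le t^\alpha\le1$ we have $Y_-(t,x)\gtrsim t^{\alpha-1-\alpha d/\beta}$.
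\item[(iii)] Let $|x|\ge\frac14$. Then $Y_+(t,x)\lesssim(1+t)^{-1-\alpha}$ if $\beta=2$, and $Y_+(t,x)\lesssim(\omega*\omega)(t)$ if $\beta<2$.
\item[(iv)] For $0<|x|\le3$,
\[
\int_0^1p(\sigma/N,x)\,d\sigma\sim\int_0^\infty(1+\sigma)e^{-\sigma/N}p(N\sigma,x)\,d\sigma\sim\Phi(x).
\]
\item[(v)] For $u_0\ge0$ we have $Y_\pm\circledast(gu_0\chi_{B'})\sim\cP$ in $(\delta,T)\times B_1$.
\end{itemize}
\end{lemma}

\begin{proof}
For fixed $a>-2$ we have
\begin{equation}\label{moments}
\int_0^1\sigma^a\eta_\sigma(t)\,d\sigma\sim\int_0^\infty\sigma^ae^{-\sigma/N}\eta_\sigma(t)\,d\sigma\sim\omega_a(t).
\end{equation}
Indeed, the lower bounds follow from~\eqref{wright} by integrating over $\sigma\le\min\{1,t^\alpha\}$, where $M_\alpha(\sigma t^{-\alpha})\gtrsim1$. The upper bounds follow from $M_\alpha(z)\lesssim e^{-z}$.

Part (i) follows from~\eqref{moments}, since $\|p(N\sigma,\cdot)\|_{L^q}\sim\sigma^{-a}$, and $\int_{B'}p(\sigma/N,x-y)\,dy\gtrsim1$ for $\sigma\le1$. For (ii), use~\eqref{wright} and integrate over $\frac12<\sigma<1$ and over $\frac12t^\alpha<\sigma<t^\alpha$, respectively.

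In (iii), if $\beta=2$, then $p(N\sigma,x)\lesssim\sigma^{1/\alpha}$, so $Y_+\lesssim\omega_{1/\alpha}\lesssim(1+t)^{-1-\alpha}$. If $\beta<2$, then $p(N\sigma,x)\lesssim\sigma$, so $Y_+\lesssim\omega_1$. Since $\omega$ is decreasing,
\[
(\omega*\omega)(t)\ge\omega(t)\int_0^t\omega(s)\,ds\gtrsim\omega_1(t).
\]

In (iv), the first integral is bounded by a multiple of the second. To bound the second from above, split it at $\sigma=|x|^\beta$ and use~\eqref{p_bound}. To bound the first from below, integrate over $(|x|/6)^\beta\le\sigma\le1$, where $p(\sigma/N,x)\gtrsim\sigma^{-d/\beta}$.

Finally, \eqref{wright} shows that $(g*\eta_\sigma)(t)\lesssim t^{-\alpha}$ for all $\sigma$, and that the reverse bound holds for $\sigma\le1$ and $t\ge\delta$. So (v) follows from (iv).
\end{proof}

\section{The counter-examples}

In this section $G=G_{B_2}$. We fix $t_*\in I_-$ and put $\psi_n=n\chi_{(t_*,t_*+1/n)}$, where $n$ is so large that $t_*+1/n\in I_-$. By~\eqref{time_cond},
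\begin{equation}\label{spike}
\sup_{I_-}\,\omega*\psi_n\gtrsim n^{1-\alpha},\qquad\omega*\psi_n\sim1\quad\text{on }I_+ .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{counter}]
(i) Let $u=G(gu_0)$. By~\eqref{green} and Lemma~\ref{kernels}(v), $u\sim\cP$ in $(\delta,T)\times B_1$. Hence
\[
\sup_{Q_-}u\gtrsim t_*^{-\alpha}\,\cH(u_0)\,\|u_0\|_{L^1}.
\]
On the other hand, $\Phi$ is locally integrable, so averaging over $B_1$ gives
\[
0<\inf_{Q_+}u\lesssim t_*^{-\alpha}\|u_0\|_{L^1}.
\]
This proves the stated inequality. If $d\ge\beta$, then $\cH(\chi_{B_\eps})\to\infty$ as $\eps\to0$, so~\eqref{classical} fails.

(ii) We prescribe a short burst outside the ball. Let $S=B_4\setminus B_3$ and
\[
f_n(t,x)=\psi_n(t)\chi_{B_2}(x)\int_SK(t,x,y)\,dy,\qquad u_n=Gf_n+\psi_n\chi_S .
\]
For $\varphi$ supported in $B_2$ we have $\cE_t(\psi_n\chi_S,\varphi)=-\int f_n\varphi\,dx$. Therefore $u_n$ is a nonnegative weak solution in $[0,T)\times B_2$ with $u_0=0$. Since $f_n\sim\psi_n$ in $B_2$, \eqref{green} and Lemma~\ref{kernels}(i) give $u_n\sim\omega*\psi_n$ in $(0,T)\times B_1$. The claim follows from~\eqref{spike}.
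\end{proof}

\begin{proof}[Proof of the optimality in Theorem~\ref{weak_harnack}]
Let $u_n=G(n^d\psi_n\chi_{B_{1/n}})$. These are nonnegative supersolutions. By~\eqref{green}, Lemma~\ref{kernels}(i) and~\eqref{spike}, $\int_{B_1}u_n(t,x)\,dx\lesssim1$ for $t\in I_+$. Hence $\inf_{Q_+}u_n\lesssim1$.

Since $Y_-$ is lower semicontinuous, $\liminf_nu_n(t,x)\gtrsim Y_-(t-t_*,x)$ for $t>t_*$ and $x\in B_1$. Fatou's lemma and Lemma~\ref{kernels}(ii) give, for small $\eps>0$,
\[
\liminf_{n\to\infty}\iint_{Q_-}u_n^{q_*}\,dx\,dt\gtrsim\int_0^\eps t^{(\alpha-1-\alpha d/\beta)q_*+\alpha d/\beta}\,dt=\int_0^\eps\frac{dt}t=\infty .\qedhere
\]
\end{proof}

\section{Harnack inequality}

In this section $U=B_{7/4}$ and $G=G_U$. We first show that, on any subset of $B'$, a supersolution can be approximated from below by Green potentials of sources located in that subset.

\begin{lemma}\label{sweep}
Let $0\le u\in X(B_2)$ satisfy $\Da u+L_tu\ge0$ in $[0,T)\times B_2$, and let $E\subset B'$ be measurable. There are functions $0\le f_n\in L^2$, vanishing outside $(0,T)\times E$, such that $w_n=Gf_n$ satisfies
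\[
0\le w_n\le u,\qquad w_n\to u\quad\text{in }L^2((0,T)\times E).
\]
Moreover, $F_n(s)=\int f_n(s,y)\,dy$ satisfies
\begin{align}
(\omega*F_n)(t)&\lesssim\int_{B'}u(t,x)\,dx&&\text{for a.e. }t\in(0,T),\label{mass}\\
\int_0^t\frac{F_n(s)}{(1+t-s)^{1+\alpha}}\,ds&\lesssim\inf_{Q_+}u&&\text{for all }t\in\overline{I_-}.\label{later}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{existence} there is $w_n\in L^2((0,T);V_U)$ with
\[
\Da w_n+L_tw_n=n\chi_E(u-w_n)=:f_n .
\]
The function $v=w_n-u$ is nonpositive outside $U$ and satisfies $\Da v+L_tv\le-n\chi_Ev$. Lemma~\ref{energy} gives $w_n\le u$. Hence $f_n\ge0$ and $w_n=Gf_n\ge0$. By~\eqref{green},
\begin{equation}\label{below}
Y_-\circledast f_n\lesssim u\qquad\text{in }(0,T)\times B'.
\end{equation}
Integrating this over $B'$ and using Lemma~\ref{kernels}(i), we get~\eqref{mass}.

Integrating~\eqref{mass} in time shows that $\int_0^{T'}F_n\,ds$ is bounded in $n$ for each $T'<T$. This means that $\|u-w_n\|_{L^1((0,T')\times E)}=O(1/n)$. Thus $w_n\to u$ in measure on $(0,T)\times E$, and in $L^2$ by dominated convergence.

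Finally, let $t\in\overline{I_-}$, $(t_2,x)\in Q_+$, $s<t$ and $y\in E$. By~\eqref{time_cond}, $\delta\le t_2-s\le\delta^{-1}(1+t-s)$. Lemma~\ref{kernels}(ii) gives $Y_-(t_2-s,x-y)\gtrsim(1+t-s)^{-1-\alpha}$. So~\eqref{later} follows from~\eqref{below}.
\end{proof}

Both Theorem~\ref{main} and Theorem~\ref{past} will follow from an estimate with a general source term.

\begin{proposition}\label{source}
Let $0\le u\in X(B_2)$ and $0\le f\in L^1((0,T);L^1_{loc}(B_2))$ satisfy $\Da u+L_tu=f$ in $[0,T)\times B_2$. Then
\begin{align}
u&\gtrsim Y_-\circledast(f\chi_{B'})+\omega*m&&\text{in }(0,T)\times B_1,\label{lower}\\
u&\lesssim Y_+\circledast(f\chi_{B'})+\omega*m&&\text{in }(0,T)\times B_1,\text{ if }\beta<2,\label{upper_nonlocal}\\
u&\lesssim Y_+\circledast(f\chi_{B'})+\inf_{Q_+}u&&\text{in }Q_-,\text{ if }\beta=2.\label{upper_local}
\end{align}
\end{proposition}

\begin{proof}
\textbf{The lower bound.}
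Lemma~\ref{energy} gives $u\ge G(\min\{f,n\}\chi_{B'})$. By~\eqref{green} and monotone convergence, $u\gtrsim Y_-\circledast(f\chi_{B'})$.

Let $\beta<2$. By~\eqref{split}, there is a structural constant $c>0$ such that
\[
\Da u+\widetilde L_tu+\lambda_0u\ge\kappa\star u\ge c\,m(t)\qquad\text{in }[0,T)\times B_2 .
\]
Let $w\in L^2((0,T);V_U)$ solve $\Da w+\widetilde L_tw+\lambda_0w=c\min\{m,n\}\chi_{B'}$. Lemma~\ref{energy} for $\widetilde L_t$, with $v=w-u$ and $F=-\lambda_0v$, gives $w\le u$. We use~\eqref{green} for $\widetilde L_t+\lambda_0$ together with Lemma~\ref{kernels}(i), and let $n\to\infty$. This yields $u\gtrsim\omega*m$ and proves~\eqref{lower}.

\smallskip\noindent\textbf{A cut-off estimate.}
Let $E=B'\setminus B_{5/4}$. Fix $\zeta\in C_c^\infty(B')$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{5/4}$. We claim that there is $C_1=C_1(d,\beta,\Lambda)$ such that every $v\in X(B_2)$ with $v\le u$ satisfies, at almost every time,
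\begin{equation}\label{cutoff}
\cE_t(v,\zeta^2\Theta(v))\ge-C_1\|v_+\|_{L^2(E)}\|u\|_{L^2(B')}-C_1m(t)\int\zeta^2\Theta(v)\,dx .
\end{equation}
For $\beta=2$, Young's inequality gives
\begin{align*}
\cE_t(v,\zeta^2\Theta(v))&\ge\int_{\{v>0\}}\Big(\frac{\zeta^2|\nabla v|^2}{\Lambda(1+v)^2}-2\Lambda\frac{\zeta|\nabla v|}{1+v}\,v|\nabla\zeta|\Big)dx\\
&\ge-\Lambda^3\int v_+^2|\nabla\zeta|^2dx .
\end{align*}
This implies~\eqref{cutoff}, because $\nabla\zeta$ vanishes outside $E$.

For $\beta<2$ we use that, for all real $a,b,\xi_1,\xi_2$,
\begin{equation}\label{algebra}
(a-b)\big(\xi_1^2\Theta(a)-\xi_2^2\Theta(b)\big)\ge-a_+b_+(\xi_1-\xi_2)^2 .
\end{equation}
Indeed, if $a\le0$ or $b\le0$, the left-hand side is nonnegative. If $a,b>0$, it equals
\[
(1+a)(1+b)\big(\xi_1\Theta(a)-\xi_2\Theta(b)\big)^2-ab(\xi_1-\xi_2)^2 .
\]
On $B'\times B'$, the function $(\zeta(x)-\zeta(y))^2K(t,x,y)$ vanishes unless $x\in E$ or $y\in E$. It is also bounded by the locally integrable kernel $C|x-y|^{2-d-\beta}$. By~\eqref{algebra} and Young's convolution inequality, the contribution of $B'\times B'$ to the form is at least $-C\|v_+\|_{L^2(E)}\|u\|_{L^2(B')}$. The remaining contribution is
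\[
\int_{B'}\zeta^2(x)\Theta(v(x))\int_{\Rn\setminus B'}(v(x)-v(y))K(t,x,y)\,dy\,dx .
\]
Wherever $\zeta^2(x)\Theta(v(x))\neq0$, we have $v(x)-v(y)\ge-u(y)$ and $K(t,x,y)\lesssim(1+|y|)^{-d-\beta}$. This proves~\eqref{cutoff}.

\smallskip\noindent\textbf{The upper bound.}
Take $w_n=Gf_n$ from Lemma~\ref{sweep} for the annulus $E$, and set
\[
z_n=G\big(\min\{f+C_1m,n\}\chi_{B'}\big),\qquad v_n=u-w_n-z_n .
\]
Then $(v_n)_+\le u-w_n\le u$, and
\[
\Da v_n+L_tv_n\le(f+C_1m-n)_+-C_1m\qquad\text{in }[0,T)\times B'.
\]
We apply~\eqref{cacc} in the ball $B'$ and insert~\eqref{cutoff}. The two terms $C_1\iint m\zeta^2\Theta(v_n)$ cancel, and we are left with
\begin{align*}
g(T)\iint\zeta^2\Psi(v_n)\,dx\,dt&\le C_1\|u-w_n\|_{L^2((0,T)\times E)}\|u\|_{L^2((0,T)\times B')}\\
&\qquad+\int_0^T\!\!\int_{B'}(f+C_1m-n)_+\,dx\,dt .
\end{align*}
The right-hand side tends to zero. Along a subsequence we therefore have $(v_n)_+\to0$ almost everywhere in $(0,T)\times B_1$. It follows that
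\begin{equation}\label{decomposition}
u\le\sup_nw_n+\sup_nz_n\qquad\text{in }(0,T)\times B_1 .
\end{equation}
By~\eqref{green} and Lemma~\ref{kernels}(i), $z_n\lesssim Y_+\circledast(f\chi_{B'})+\omega*m$.

To estimate $w_n$ in $B_1$, note that $E$ has distance $\frac14$ from $B_1$. So Lemma~\ref{kernels}(iii) applies in~\eqref{green}. If $\beta<2$, then~\eqref{mass} gives $\omega*F_n\lesssim m$, and hence
\[
w_n\lesssim\omega*\omega*F_n\lesssim\omega*m .
\]
If $\beta=2$ and $(t,x)\in Q_-$, then~\eqref{later} gives
\[
w_n(t,x)\lesssim\int_0^t\frac{F_n(s)}{(1+t-s)^{1+\alpha}}\,ds\lesssim\inf_{Q_+}u .
\]
Inserting these bounds in~\eqref{decomposition}, and recalling that $m=0$ for $\beta=2$, we obtain~\eqref{upper_nonlocal} and~\eqref{upper_local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{source} with $f=gu_0$, and use Lemma~\ref{kernels}(v).
\end{proof}

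\begin{proof}[Proof of Corollary~\ref{cor}]
Since $\Phi\gtrsim1$ in $B_3$, we have
\[
\sup_{B_1}\cP(t,\cdot)\lesssim\cH(u_0)\inf_{B_1}\cP(t,\cdot).
\]
As $\cT$ does not depend on $x$, part (ii) follows from Theorem~\ref{main}(ii).

By~\eqref{time_cond}, $1\le t_2/t_1\le1+\delta^{-2}$ for $t_1\in I_-$ and $t_2\in I_+$. Hence $\cP(t_1,x)\sim\cP(t_2,x)\lesssim u(t_2,x)$, and consequently $\sup_{Q_-}\cP\lesssim\cH(u_0)\inf_{Q_+}u$. Both claims in (i) now follow from the upper bound in Theorem~\ref{main}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{past}]
Let $\vartheta\colon\R\to[0,1]$ be smooth and nondecreasing, and let it vanish in a neighbourhood of $(-\infty,0]$. For $\varphi\in C_c^\infty([0,T)\times B_2)$, the product $\vartheta\varphi$ is an admissible test function, and
\[
D^*(\vartheta\varphi)(s)=\vartheta(s)D^*\varphi(s)-\int_s^\infty(\vartheta(t)-\vartheta(s))\varphi(t)\nu(t-s)\,dt .
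\]
Therefore $\Da(\vartheta u)+L_t(\vartheta u)=f$ in $[0,T)\times B_2$, where
\[
f(t,y)=\int_{-\infty}^t(\vartheta(t)-\vartheta(s))\nu(t-s)u(s,y)\,ds\ge0 .
\]
Since $\vartheta(t)-\vartheta(s)\le\min\{1,C(t-s)\}$, we have $f\in L^1((0,T);L^1_{loc}(B_2))$. So Proposition~\ref{source} applies to $\vartheta u$, with constants independent of $\vartheta$. Below, $t>\delta$.

\smallskip\noindent\textbf{The upper bound.}
Choose $\vartheta=1$ on $[\delta/2,\infty)$ with $\vartheta'\lesssim1$. Then
\[
(\eta_\sigma*f)(t,y)=\int_{-\infty}^{\delta/2}u(s,y)\int_s^t\eta_\sigma(t-\tau)(\vartheta(\tau)-\vartheta(s))\nu(\tau-s)\,d\tau\,ds .
\]
We split the inner integral at $\tau=(t+s)/2$. For larger $\tau$ we use $\nu(\tau-s)\lesssim(t-s)^{-1-\alpha}$ and $\int\eta_\sigma=1$. For smaller $\tau$ we use $\eta_\sigma(t-\tau)\lesssim\sigma(t-s)^{-1-\alpha}$, which follows from~\eqref{wright}, and $\int_0^\infty\min\{1,\tau\}\nu(\tau)\,d\tau<\infty$. This gives $\eta_\sigma*f\lesssim(1+\sigma)\cM$. By Lemma~\ref{kernels}(iv),
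\[
Y_+\circledast(f\chi_{B'})\lesssim\Phi\star(\cM\chi_{B'})\qquad\text{in }(\delta,T)\times B_1 .
\]
The upper bounds now follow from~\eqref{upper_nonlocal} and~\eqref{upper_local}, since $\vartheta m\le m$.

\smallskip\noindent\textbf{The lower bound.}
Choose instead $\vartheta=0$ on $(-\infty,\delta/2]$ and $\vartheta=1$ on $[3\delta/4,\infty)$. Since $\nu$ is decreasing, $f(\tau,y)\gtrsim\cM(t,y)$ for $t-\delta/4<\tau<t$. For $\sigma\le1$, scaling gives $\int_0^{\delta/4}\eta_\sigma\ge\int_0^{\delta/4}\eta_1>0$, and so $\eta_\sigma*f\gtrsim\cM$. By~\eqref{lower} and Lemma~\ref{kernels}(iv), $u\gtrsim\Phi\star(\cM\chi_{B'})$.

Finally, \eqref{lower} gives $u\gtrsim\omega*(\vartheta m)$ for every admissible $\vartheta$. Letting $\vartheta\uparrow\chi_{(0,\infty)}$, we get $u\gtrsim\cT$.
\end{proof}

It remains to treat supersolutions.

\begin{proof}[Proof of the estimate in Theorem~\ref{weak_harnack}]
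Apply Lemma~\ref{sweep} with $E=B_1$. Put $a=\frac d\beta(1-\frac1q)$ and $t_-=\sup I_-$. The condition $q<q_*$ is equivalent to $\alpha(1-a)>1-\frac1q$. It implies that $a<1$ and $\omega_{-a}\in L^q(0,\infty)$. Since $\omega_{-a}(t)\le t^{-1-\alpha}$ and $|I_-|\le1/\delta$, we obtain
\[
\|\omega_{-a}(\cdot-s)\|_{L^q(I_-\cap(s,\infty))}\lesssim(1+t_--s)^{-1-\alpha},\qquad 0<s<t_- .
\]
By~\eqref{green}, Minkowski's inequality, Lemma~\ref{kernels}(i) and~\eqref{later},
\[
\|w_n\|_{L^q(Q_-)}\lesssim\int_0^{t_-}\frac{F_n(s)}{(1+t_--s)^{1+\alpha}}\,ds\lesssim\inf_{Q_+}u .
\]
A subsequence of $(w_n)$ converges to $u$ almost everywhere in $Q_-$, and Fatou's lemma gives the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} D. G. Aronson, Non-negative solutions of linear parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa (3)} \textbf{22} (1968), 607--694.

\bibitem{BBK} M. T. Barlow, R. F. Bass and T. Kumagai, Parabolic Harnack inequality and heat kernel estimates for random walks with long range jumps, \emph{Math. Z.} \textbf{261} (2009), 297--320.

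\bibitem{BS} K. Bogdan and P. Sztonyk, Estimates of the potential kernel and Harnack's inequality for the anisotropic fractional Laplacian, \emph{Studia Math.} \textbf{181} (2007), 101--123.

\bibitem{CKKW} Z.-Q. Chen, P. Kim, T. Kumagai and J. Wang, Heat kernel estimates for time fractional equations, \emph{Forum Math.} \textbf{30} (2018), 1163--1192.

\bibitem{DKSZ} D. Dier, J. Kemppainen, J. Siljander and R. Zacher, On the parabolic Harnack inequality for non-local diffusion equations, \emph{Math. Z.} \textbf{295} (2020), 1751--1769; arXiv:1806.04603.

\bibitem{FS} E. B. Fabes and D. W. Stroock, A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash, \emph{Arch. Rational Mech. Anal.} \textbf{96} (1986), 327--338.

\bibitem{JPY} J. Jia, J. Peng and J. Yang, Harnack's inequality for a space-time fractional diffusion equation and applications to an inverse source problem, \emph{J. Differential Equations} \textbf{262} (2017), 4415--4450; preprint version arXiv:1606.01378.

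\bibitem{KW} M. Kassmann and M. Weidner, The parabolic Harnack inequality for nonlocal equations, \emph{Duke Math. J.} \textbf{173} (2024); arXiv:2303.05975.

\bibitem{Ko} V. Kolokoltsov, Chronological operator-valued Feynman--Kac formulae for generalized fractional evolutions, arXiv:1705.08157.

\bibitem{LW} N. Liao and M. Weidner, Nonnegative solutions to nonlocal parabolic equations, arXiv:2505.08449.

\bibitem{MMP} F. Mainardi, A. Mura and G. Pagnini, The $M$-Wright function in time-fractional diffusion processes: a tutorial survey, \emph{Int. J. Differ. Equ.} (2010), Art. ID 104505.

\bibitem{MS} M. M. Meerschaert and A. Sikorskii, \emph{Stochastic Models for Fractional Calculus}, De Gruyter, Berlin, 2012.

\bibitem{RZ} K. Ryszewska and R. Zacher, On the Harnack inequality for time-fractional and more general non-local in time subdiffusion equations, arXiv:2510.17992.

\bibitem{Z09} R. Zacher, Weak solutions of abstract evolutionary integro-differential equations in Hilbert spaces, \emph{Funkcial. Ekvac.} \textbf{52} (2009), 1--18.

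\bibitem{Z13} R. Zacher, A weak Harnack inequality for fractional evolution equations with discontinuous coefficients, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{12} (2013), 903--940.

\end{thebibliography}

\end{document}
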